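# Testing smoothness by estimating level norms: a short proof of Carpentier's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carpentier proved that, in Gaussian white noise, membership of a Besov ball of smoothness $s$ can be tested against alternatives of smoothness $t<s$ at the signal detection rate $n^{-t/(2t+1/2)}$. We give a short proof from first principles. The sequence of norms of the wavelet levels of the signal can be *estimated* in $\ell^2$ at this rate, and the testing theorem follows by the triangle inequality. The proof covers Carpentier's own test, for every $n$ and with a smaller constant. It also shows that the same rate is attainable for every null hypothesis that depends only on the level norms and is stable under truncation. This includes Gutzeit's theorem for Sobolev ellipsoids.

## 1. The problem and known results

### Setting

We use the setting of [3]. We observe
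$$dY(x)=f(x)\,dx+\sigma\,dW(x),\qquad x\in[0,1],\qquad \sigma=n^{-1/2},$$
where $W$ is a standard Brownian motion. Fix an orthonormal basis of $L_2[0,1]$ divided into levels $l\ge J_0\ge1$. Level $J_0$ has $d_{J_0}=z_0\ge 1$ elements, and each level $l>J_0$ has $d_l=2^l$ elements. In this basis the observation is
$$X_l=\theta_l+\sigma\xi_l\in\mathbb R^{d_l},\qquad l\ge J_0,$$
where $\theta_l$ is the vector of coefficients of $f$ at level $l$, and the $\xi_l$ are independent standard Gaussian vectors.

Put $\kappa=\max(1,2^{-J_0}z_0)$, so that $d_l\le\kappa2^l$ for all $l$ and $1\le\kappa\le z_0$. For the Cohen–Daubechies–Vial wavelet bases [4] used in [3], we have $z_0\le 2^{J_0+1}$, so $\kappa\le2$.

We write $\|\cdot\|$ for the Euclidean or $\ell^2$ norm, and $\operatorname{dist}$ for distance in $\ell^2$ or $L_2$. The **profile** of $f$ is the sequence
$$a(f)=(a_l(f))_{l\ge J_0},\qquad a_l(f)=\|\theta_l\|.$$
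The Besov balls are $\Sigma(r,B)=\{f:\sup_l2^{lr}a_l(f)<B\}$.

Fix $s>t>0$, $B>0$ and $\alpha>0$. A test $\phi$ of a null hypothesis $H\subset L_2$ is **$\alpha$-consistent at separation $\rho$** if
$$\sup_{f\in H}P_f(\phi=1)+\sup_{f\in A_\rho}P_f(\phi=0)\le\alpha,$$
where
$$A_\rho=\{f:\ a_l(f)\le B2^{-lt}\text{ for all }l,\ \ \operatorname{dist}(f,H)\ge\rho\}.$$
A supremum over the empty set is $0$. The set $A_\rho$ contains the alternative $\{f\in\Sigma(t,B):\operatorname{dist}(f,H)\ge\rho\}$ of [3].

Set
$$N=n^{1/(2t+1/2)},\qquad j=\lfloor\log_2N\rfloor,\qquad \varepsilon=n^{-t/(2t+1/2)},\qquad b=\frac{B}{\sqrt{1-2^{-2t}}}.$$
Since $\varepsilon=\sigma N^{1/4}=N^{-t}$ and $2^j\le N<2^{j+1}$,
$$\sigma2^{j/4}\le\varepsilon,\qquad 2^{-(j+1)t}\le\varepsilon.\tag{1}$$

### Carpentier's theorem

For $J_0\le l\le j$, let $T_l=\|X_l\|^2-d_l\sigma^2$, and let
$$\tau_{J_0}=24\sqrt{z_0/\alpha}\;\sigma,\qquad \tau_l=24\sqrt{z_0/\alpha}\;\sigma\,2^{(j+l)/8}\quad(l>J_0).$$
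Carpentier's test $\Psi$ rejects when $T_l\ge(B2^{-ls}+\tau_l/2)^2$ for some $J_0\le l\le j$.

**Theorem A** (Carpentier [3, Theorem 3.1]). *Let $\tilde C=24(2^tb+19)/\sqrt\alpha$. For every $n$, the test $\Psi$ of $H=\Sigma(s,B)$ is $\alpha$-consistent at separation $\sqrt{z_0}\,\tilde C\varepsilon$.*

This is the form reached at the end of the proof in [3, Section 4.3]. The printed statement omits the factor $\sqrt{z_0}$. We deal with both forms below.

### Other results

The rate $\varepsilon$ is optimal. It is Ingster's rate for testing $f=0$; see [7] and [3, Theorem 3.2]. Before [3], Bull and Nickl [2] had obtained the upper bound $\max(\varepsilon,n^{-s/(2s+1)})$, up to a constant.

Gutzeit [6, Theorem 3.1] later treated the Sobolev ellipsoid $\{f:\sum_l4^{ls}a_l(f)^2\le B^2\}$, with $d_l=2^l$ and alternatives in the ellipsoid of smoothness $t$. With a different test and a substantially longer proof, he obtained the separation
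$$\Big(\frac{B}{1-2^{-t}}+\frac{1346}{\sqrt\alpha}\Big)\varepsilon.$$

For a single Gaussian vector in $\mathbb R^d$, Collier, Comminges and Tsybakov [5] showed that $(\|X\|^2-d\sigma^2)_+^{1/2}$ estimates the norm of the mean with squared risk $O(\sigma^2\sqrt d)$, and used this to test whether the mean is zero. Lemma 2 below is their risk bound with an explicit constant, and we prove it in full. Testing membership of a single Euclidean ball is treated in [1].

## 2. What is new

For a sequence $c$, let $c^{\le m}$ be the sequence obtained by setting the entries with $l>m$ to zero. Call a null hypothesis **radial** if it has the form
$$H=\{f:a(f)\in K\},$$
where $K$ is a nonempty set of nonnegative $\ell^2$ sequences and $c\in K$ implies $c^{\le m}\in K$ for all $m$. The ball $\Sigma(s,B)$ is radial. So is $\{f:\sum_l(2^{ls}a_l(f))^q\le R^q\}$ for all $q,R>0$. No convexity, compactness or entropy condition is imposed on $K$.

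Define the estimated profile and the plug-in test by
$$\hat a_l=\begin{cases}\sqrt{(T_l)_+},&l\le j,\\ 0,&l>j,\end{cases}\qquad \Phi=\mathbf 1\{\operatorname{dist}(\hat a,K)>u\},\qquad u=\frac{6\kappa^{1/4}}{\sqrt\alpha}\,\varepsilon.$$

**Theorem 1.** *Let $n>0$ and $\alpha>0$.*

1. *For every radial $H$, the test $\Phi$ is $\alpha$-consistent at separation $\big(b+12\kappa^{1/4}/\sqrt\alpha\big)\varepsilon$.*
2. *For $H=\Sigma(s,B)$, Carpentier's test $\Psi$ is $\alpha$-consistent at separation $\big(b+37\sqrt{z_0/\alpha}\big)\varepsilon$.*

To compare constants we may assume $\alpha<2$, since otherwise every test is $\alpha$-consistent. Then $\tilde C\ge b+456/\sqrt\alpha$, which has the following consequences.

- **Part 2 implies Theorem A**, for the same test and with a smaller constant.
- Part 2 also gives the printed separation $\tilde C\varepsilon$ whenever $z_0\le151$. Some restriction on $z_0$ is unavoidable for $\Psi$, as Section 5 shows.
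- Part 1 gives a test with separation at most $(b+15/\sqrt\alpha)\varepsilon<\tilde C\varepsilon$ for every Cohen–Daubechies–Vial basis, whatever the value of $z_0$.
- Part 1 with $\kappa=1$ implies Gutzeit's upper bound, with $12$ in place of $1346$, because $b\le B/(1-2^{-t})$.

The new step is to estimate the whole profile in $\ell^2$. To my knowledge, neither this proof nor the statement for general radial hypotheses has appeared before.

## 3. Proof of Theorem 1

**Lemma 2.** *Let $X=\theta+\sigma\xi$, with $\xi$ standard Gaussian in $\mathbb R^d$, and let $R=(\|X\|^2-d\sigma^2)_+^{1/2}$. Then $E(R-\|\theta\|)^2\le4\sigma^2\sqrt d$ for every $\theta$.*

*Proof.* By rotation invariance we may assume $\theta=(\|\theta\|,0,\dots,0)$. Then
$$R=\big((\|\theta\|+\sigma\xi_1)^2+\sigma^2Q\big)_+^{1/2},\qquad Q=\xi_2^2+\dots+\xi_d^2-d.$$
Since $|\sqrt{x_+}-\sqrt{y_+}|\le\sqrt{|x-y|}$ for real $x,y$, the variable $R$ is within $\sigma\sqrt{|Q|}$ of $\big|\|\theta\|+\sigma\xi_1\big|$. Hence
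$$\big|R-\|\theta\|\big|\le\sigma\big(|\xi_1|+\sqrt{|Q|}\big).$$
Now $Q$ has mean $-1$ and variance $2(d-1)$, so $E|Q|\le\sqrt{2d-1}$. Therefore
$$E(R-\|\theta\|)^2\le2\sigma^2\big(1+\sqrt{2d-1}\big)\le4\sigma^2\sqrt d.\qquad\square$$

Write $a=a(f)$. All sums run over levels $l\ge J_0$, and empty sums are zero, so the case $j<J_0$ is included.

**Estimating the profile.** By Lemma 2 and (1), for every $f\in L_2$,
$$E_f\|\hat a-a^{\le j}\|^2\le4\sigma^2\sqrt\kappa\sum_{l\le j}2^{l/2}\le\frac{4\sqrt\kappa\,\varepsilon^2}{1-2^{-1/2}}\le14\sqrt\kappa\,\varepsilon^2.$$
By Markov's inequality, the event
$$G=\{\|\hat a-a^{\le j}\|<u\}$$
fails with probability at most $14\alpha/36<\alpha/2$.

**From profiles to functions.** Given $c\in K$, let $g$ have coefficient vectors $c_l\theta_l/\|\theta_l\|$, using any unit vector in place of $\theta_l/\|\theta_l\|$ when $\theta_l=0$. Then $g\in H$ and $\|f-g\|_{L_2}=\|a-c\|$. Thus $\operatorname{dist}(f,H)\le\operatorname{dist}(a,K)$.

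If $f$ is in the alternative, then $a_l\le B2^{-lt}$, so (1) gives $\|a-a^{\le j}\|\le b2^{-(j+1)t}\le b\varepsilon$. By the triangle inequality,
$$\operatorname{dist}(f,H)<b\varepsilon+u+\operatorname{dist}(\hat a,K)\qquad\text{on }G.\tag{2}$$

**Proof of part 1.** If $f\in H$, then $a^{\le j}\in K$, so $\Phi=0$ on $G$. If $f$ is in the alternative, then $\operatorname{dist}(f,H)\ge b\varepsilon+2u$, so $\Phi=1$ on $G$ by (2). Each error probability is therefore at most $\alpha/2$. $\square$

This already proves that $\Sigma(s,B)$ can be tested at the rate $\varepsilon$. It remains to insert Carpentier's particular thresholds.

**Proof of part 2.** Put $r_l=B2^{-ls}$. Taking square roots in the definition of $\Psi$,
$$\Psi=0\iff\hat a_l<r_l+\tau_l/2\quad\text{for all }l\le j.$$
We use twice the bound $\sum_{l\le j}2^{(l-j)/4}\le(1-2^{-1/4})^{-1}<6.3$.

Let $f\in\Sigma(s,B)$. Then $a_l\le r_l$, so rejection forces $|\hat a_l-a_l|\ge\tau_l/2$ for some $l\le j$. By Markov's inequality and Lemma 2,
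$$P_f(\Psi=1)\le\sum_{l\le j}\frac{16\sigma^2\sqrt{d_l}}{\tau_l^2}\le\frac{\alpha}{36z_0}\big(\sqrt{z_0}+6.3\big)<\frac\alpha4.\tag{3}$$

Now let $f$ be in the alternative. The sequence $(\min(\hat a_l,r_l))_l$ lies in the closure of $K$. Hence $\Psi=0$ implies
$$\operatorname{dist}(\hat a,K)^2\le\sum_{l\le j}\frac{\tau_l^2}4\le6.3\cdot144\,\frac{z_0}\alpha\,\sigma^22^{j/2}\le31^2\,\frac{z_0}\alpha\,\varepsilon^2.$$
Also $u\le6\sqrt{z_0/\alpha}\,\varepsilon$. If $\Psi=0$ and $G$ both held, (2) would give $\operatorname{dist}(f,H)<(b+37\sqrt{z_0/\alpha})\varepsilon$, a contradiction. So $P_f(\Psi=0)\le\alpha/2$, and (3) completes the proof. $\square$

## 4. Comparison with the earlier proofs

The proofs in [3] and [6] work with squared norms. The variance of $T_l$ is $2d_l\sigma^4+4\sigma^2a_l^2$, which depends on the unknown signal. The proof in [3] has three parts:

1. A geometric lemma reduces the distance to levelwise minimisation problems and uses a pigeonhole argument to find one level at which the alternative is visible (Lemma 4.1).
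2. A simultaneous deviation bound is proved, with signal-dependent widths and an error probability proportional to $2^{-(j-l)/2}+2^{-l/4}$ assigned to level $l$ (Lemma 4.2).
3. Two chains of inequalities absorb the signal-dependent term, one under each hypothesis (Section 4.3).

For ellipsoids, testing the levels separately does not suffice. Gutzeit [6] therefore uses accumulated Sobolev norms, locates a first level at which the distance becomes large, and estimates the unknown variance from the data.

We keep the statistics $T_l$ and the cut-off $j$ from [3]. After taking square roots, however, the risk bound no longer involves the signal, so the errors of all levels add up to a single $\ell^2$ error. There is then no level to locate, no error probability to allocate, and no signal-dependent term to absorb or estimate. Part 1 uses one threshold and one application of Markov's inequality. The only union bound is (3), which appears because $\Psi$ is by definition a multiple test.

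The proof also explains why the size of the null hypothesis does not affect the rate. Estimating a block of dimension $d$ costs $\sigma^2d$, whereas estimating its length costs $O(\sigma^2\sqrt d)$, and a radial hypothesis depends only on the lengths.

## 5. Two complements

Neither of these is needed for Theorem 1.

### The constant for $\Psi$ must depend on $z_0$

**Proposition 3.** *Fix $s>t>0$, $B>0$, $0<\alpha\le1/2$ and $C>0$. If $z_0$ is large enough, then for all large $n$ the test $\Psi$ is not $\alpha$-consistent at separation $C\varepsilon$.*

*Proof.* Choose an integer $m\ge0$ with $2C2^{-mt}<B$, and suppose that $12\sqrt{z_0}\,2^{-m/8}\ge8C$. Take $n$ so large that $k=j-m>J_0$. Let $f$ have $a_k=2C\varepsilon$ and all other levels zero.

Since $\varepsilon\le2^{-jt}$, we have $f\in\Sigma(t,B)$. Since $s>t$, for large $n$ we have
$$\operatorname{dist}(f,\Sigma(s,B))\ge2C\varepsilon-B2^{-ks}\ge C\varepsilon.$$
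So $f$ is in the alternative.

From $\sigma2^{j/4}\ge\varepsilon/2$ we get $\tau_k\ge12\sqrt{z_0}\,2^{-m/8}\varepsilon\ge8C\varepsilon$. Thus $a_l\le\tau_l/4$ for all $l\le j$, and rejection forces $|\hat a_l-a_l|\ge\tau_l/4$ for some $l\le j$. This has probability at most four times the sum in (3), which is less than $\alpha$. Hence $P_f(\Psi=0)>1-\alpha\ge\alpha$. $\square$

The number $z_0$ is unbounded as the number of vanishing moments of the wavelets grows. So the printed constant in [3, Theorem 3.1] cannot hold for $\Psi$ in every basis, and the statement should be read as in Theorem A.

### The rate is optimal

For completeness we recall Ingster's classical argument [7], also used in [3]. We claim no novelty here and do not optimise the constant.

Let $0<\alpha<1$ and $D=\min(B/2,\sqrt{1-\alpha})$, and take $n$ large. Give $f$ coefficients $\pm D\varepsilon2^{-j/2}$ at level $j$, with independent uniform signs, and zero coefficients elsewhere. Every such $f$ lies in $\Sigma(t,B)$, at distance at least $D\varepsilon-B2^{-js}\ge D\varepsilon/2$ from $\Sigma(s,B)$.

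Let $L$ be the likelihood ratio of this mixture with respect to $f=0$. Using $\cosh x\le e^{x^2/2}$ and $n^2\varepsilon^4=N<2^{j+1}$,
$$E_0L^2=\cosh\big(nD^2\varepsilon^22^{-j}\big)^{2^j}\le e^{D^4}\le1+2D^4.$$
The two worst-case error probabilities of any test therefore sum to at least
$$1-\tfrac12E_0|L-1|\ge1-D^2/\sqrt2>\alpha.$$
So for large $n$, no test of $\Sigma(s,B)$ is $\alpha$-consistent at separation $D\varepsilon/2$.
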